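\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\curv}{\vec\kappa}
\newcommand*{\dd}{\mathop{}\!\mathrm d}

\title[The elastic flow with obstacles in $\R^n$]{The elastic flow with obstacles in $\R^n$:\\ global well-posedness and convergence}
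\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the elastic flow of closed, pinned or clamped curves that must avoid a smooth obstacle in $\R^n$. The length is either penalized or, under a non-degeneracy condition, preserved. Without any smallness assumption, we show that every curve of finite energy has a unique global evolution. For compact analytic obstacles the flow converges to a critical point, which can fail for smooth ones. The proofs rest on an estimate of the contact force by the dissipation and on a uniform bound for the number of contact intervals.
\end{abstract}

\maketitle

\section{Introduction}

Since Euler's work of 1744, the equilibria of a thin flexible rod have been described as critical points of its total squared curvature. Let $n\ge2$ and let $I$ be $\S^1=\R/\mathbb Z$ or $[0,1]$. The \emph{elastic energy} and the length of an immersion $\gamma\colon I\to\R^n$ are
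\[
\E(\gamma)=\int_I|\curv|^2\dd s,\qquad \Ll(\gamma)=\int_I\dd s,
\]
where $s$ is arc-length and $\curv=\partial_s^2\gamma$.

If the rod has to avoid a rigid body, the Euler--Lagrange equation becomes a variational inequality. For planar graphs with pinned ends, this problem was studied by Dall'Acqua and Deckelnick \cite{DD18}. Graphs are too small a class for large obstacles, as minimizers may fail to exist \cite{Miu21,Yos21}, and general pinned planar curves are treated in \cite{MY25}. For closed curves confined to a container, see \cite{DMR11,DMN18}.

\subsection{Elastic flows with and without obstacles}

The \emph{elastic flow} is the $L^2(\dd s)$-gradient flow of $\E$ with penalized or fixed length. Without an obstacle it exists globally and subconverges \cite{DKS02,Lin12,DP14,DLP17}, and \L ojasiewicz--Simon inequalities give full convergence \cite{DPS16,MP21}. These arguments bound all derivatives of the curvature, and they use that the energy is analytic on a manifold of curves. An obstacle removes both tools. The contact force is a measure whose atoms make $\partial_s\curv$ jump, and the admissible curves do not form a manifold.

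Accordingly, much less is known. The obstacle problem for the biharmonic heat equation is treated in \cite{NO15}. For pinned planar graphs, M\"uller \cite{Mul20} studied a Sobolev gradient flow, along which the slope may become unbounded, and Okabe and Yoshizawa \cite{OY20} constructed a flow of $L^2$-type. For a flow of graphs of $L^2$-type, M\"uller \cite{Mul21} obtained global well-posedness and subconvergence if the obstacle and the initial datum are small, and convergence if the obstacle is moreover a symmetric cone. For the elastic flow itself, Yoshizawa \cite{Yos25} recently constructed weak solutions locally in time; see also the overview in \cite[Section~1.1]{BP26}. To our knowledge, it has remained open, already in the plane, whether for large data the flow exists for all times, is unique, and converges.

\subsection{The confined elastic flow and main results}

We answer these questions in every codimension. Let $\Omega\subseteq\R^n$ be open with smooth boundary $M$; the obstacle is $\R^n\setminus\bar\Omega$. We write $\Omega=\{d>0\}$ and $M=\{d=0\}$, where $d\in C^\infty(\R^n)$ is the signed distance near $M$, and we set $\xi=\nabla d$.

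If $I=[0,1]$, curves are either \emph{pinned}, meaning that $\gamma(0),\gamma(1)\in\Omega$ are prescribed, or \emph{clamped}, meaning that $\partial_s\gamma(0),\partial_s\gamma(1)$ are prescribed as well. We treat two problems together.
\begin{enumerate}
\item[(P)] \emph{Penalized length.} Here $\F=\E+\sigma\Ll$ with $\sigma\ge0$, and $\A$ is the set of immersions $\gamma\in H^2(I,\R^n)$ that satisfy the boundary conditions and $\gamma(I)\subseteq\bar\Omega$. The multiplier $\lambda$ below is always $0$.
\item[(L)] \emph{Preserved length.} Here $\sigma=0$ and $\F=\E$. Curves in $\A$ additionally satisfy $\Ll(\gamma)=L_0$, and $\lambda\in\R$.
\end{enumerate}
Self-intersections are allowed. The \emph{contact set} of $\gamma\in\A$ is $Z(\gamma)=\gamma^{-1}(M)$, and a \emph{contact measure} is a finite measure $\mu\ge0$ supported in $Z(\gamma)$. With $\bot$ denoting the normal part along $\gamma$, the flow formally reads
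\[
\partial_t^\bot\gamma=-2(\partial_s^\bot)^2\curv-|\curv|^2\curv+(\sigma+\lambda)\curv+\xi(\gamma)\frac{\dd\mu}{\dd s}.
\]

\begin{definition}\label{def:sol}
A \emph{confined elastic flow} is a map $\gamma\in L^\infty_{\rm loc}([0,T);H^2)\cap H^1_{\rm loc}([0,T);L^2)$ with $\gamma(t)\in\A$ for all $t$ and the following property. For a.e.\ $t$ there are $\lambda$ and a contact measure $\mu$ such that $V=\partial_t^\bot\gamma$ satisfies
\begin{equation}\label{eq:weak}
\int_I\langle V,\varphi\rangle\dd s+D\F(\gamma)\varphi+\lambda D\Ll(\gamma)\varphi=\int_I\langle\xi(\gamma),\varphi\rangle\dd\mu
\end{equation}
for all $\varphi\in H^2(I,\R^n)$ with $\varphi=0$ on $\partial I$ and, in the clamped case, $\partial_s^\bot\varphi=0$ on $\partial I$. A curve $\gamma\in\A$ is \emph{critical} if \eqref{eq:weak} holds with $V=0$ for some $\lambda$ and $\mu$.
\end{definition}

In case (L), the two constraints have to be independent. We assume the following throughout. It plays the role of the non-flatness condition in \cite{DLP17,DS25} and is discussed in Section~\ref{sec:disc}. Nothing is assumed in case (P).

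\begin{hypothesis}\label{hyp}
In case \textup{(L)}, no $\gamma\in\A$ satisfies $\curv\dd s=\pm\xi(\gamma)\mu$ with a contact measure $\mu$.
\end{hypothesis}

\begin{theorem}\label{thm:wp}
For every $\gamma_0\in\A$ there is a confined elastic flow $\gamma$ on $[0,\infty)$ with $\gamma(0)=\gamma_0$. Any other confined elastic flow starting at $\gamma_0$ is, at each time, a reparametrization of $\gamma$. Moreover,
\begin{equation}\label{eq:energy}
\F(\gamma(t))+\int_0^t\|\partial_t^\bot\gamma\|^2_{L^2(\dd s)}\dd t'=\F(\gamma_0)\quad\text{for all }t\ge0,
\end{equation}
and $\|\partial_t^\bot\gamma\|_{L^2(\dd s)}$, $|\lambda|$, $\mu(I)$ and $\|\partial_s\curv\|_{BV}$ are essentially bounded on compact subsets of $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $\gamma$ be the flow from Theorem~\ref{thm:wp}, with $\sigma>0$ in case \textup{(P)}, and let $q<\infty$.
\begin{enumerate}[\upshape(a)]
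\item Let $t_j\to\infty$ be such that the curves $\gamma(t_j)$ stay in a bounded set, which is automatic if $I=[0,1]$ or $\Omega$ is bounded. Then, after reparametrization, a subsequence converges in $W^{3,q}$ to a critical curve.
\item Let $M$ be real analytic, and let $I=[0,1]$ or $M$ be compact. Then there are a critical curve $\gamma_\infty$, reparametrizations $\tilde\gamma(t)$ of $\gamma(t)$ and $C,\vartheta>0$ with
\[
\tilde\gamma(t)\to\gamma_\infty\text{ in }W^{3,q}\text{ as }t\to\infty,\qquad\|\tilde\gamma(t)-\gamma_\infty\|_{C^2}\le Ct^{-\vartheta}\text{ for large }t.
\]
The limit is piecewise analytic, and its contact set has finitely many components.
\end{enumerate}
\end{theorem}

In (b), analytic cannot be weakened to smooth, see Remark~\ref{rem:sharp}.

Our approach to Theorems~\ref{thm:wp} and~\ref{thm:conv}(a) adapts the scheme that Dall'Acqua and Schlierf \cite{DS25} developed for curves with free boundary on a hypersurface. They never differentiate the Lagrange multiplier. They only estimate its size in terms of the velocity, following \cite{DKS02,DLP17}, and feed the dissipation into Gronwall's inequality. They prove an estimate of one fixed order, restart the flow with a locally uniform existence time, and identify limits by compactness on the time intervals $[t_j,t_j+T]$. This suits the obstacle problem, where higher-order estimates are false and the multiplier is only a measure. In place of their curvature estimate we use a semiconvexity inequality of the type studied in \cite{DMT85}; local semiconvexity of the energy of graphs is also noted in \cite{Mul21}.

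The main new ingredient is needed for Theorem~\ref{thm:conv}(b). We show that, for analytic data, solutions of the stationary problem with a finite-dimensional forcing have a \emph{uniformly} bounded number of contact intervals. The closest result we know is the non-accumulation of switching points for geodesics around analytic obstacles \cite{AB91}, whereas for state constraints of third order, contact points can accumulate \cite{Rob80}. Our bound makes a finite-dimensional Moreau envelope of the energy subanalytic, and this yields a \L ojasiewicz--Simon inequality at every critical curve. Moreau envelopes are used in a similar way for convex functions on $\R^k$ in \cite{BDL07}. For \L ojasiewicz inequalities in second-order obstacle problems, see \cite{CSV20}.

\subsection{Outline of the article}

Section~\ref{sec:prelim} introduces graph coordinates and estimates the multipliers. Section~\ref{sec:local} contains the local theory. In Section~\ref{sec:long} we prove both theorems and discuss their hypotheses. The lemma that counts contact intervals is proved in Appendix~\ref{app}.

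\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the product of $L^2(I,\dd x)$, and $\|w\|_{C^1}=\max(|w|+|w'|)$. We often use
\begin{equation}\label{eq:interp}
\|w\|_{L^\infty}^2\le C\|w\|_{H^1}^2\le C\|w\|\|w\|_{H^2},\qquad\|w\|_{C^1}\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}.
\end{equation}
In particular, confined elastic flows are continuous in time with values in $C^1$. Reparametrizations are orientation-preserving $C^1$-diffeomorphisms of class $H^2$; they leave \eqref{eq:weak} invariant. Since contact points are interior minima of $d\circ\gamma$, every $\gamma\in\A$ satisfies
\begin{equation}\label{eq:tangent}
\langle\xi(\gamma),\gamma'\rangle=0\quad\text{on }Z(\gamma).
\end{equation}

\subsection{Graph coordinates}

We write curves as approximately normal graphs, similarly to \cite{BHV22}.

\begin{lemma}\label{lem:chart}
Let $\gamma_*\in\A$. There are analytic maps $\bar\gamma\colon I\to\R^n$, $N\colon I\to\R^{n\times(n-1)}$ and a $C^1$-neighborhood $\U$ of $\gamma_*$ in $\A$ such that each $\gamma\in\U$ has a reparametrization
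\[
\gamma\circ\theta_\gamma=\Gamma(u_\gamma),\qquad\text{where }\Gamma(u)=\bar\gamma+Nu,\quad u_\gamma\in H^2(I,\R^{n-1}).
\]
At each point, $\Gamma(u_\gamma)'$ and the columns of $N$ form a basis of $\R^n$. The map $\gamma\mapsto(\theta_\gamma,u_\gamma)$ is continuous in $C^1$ and Lipschitz in $L^2$.
\end{lemma}

\begin{proof}
The normal bundle of $\gamma_*$ is orientable and hence trivial. Let $N$ be analytic and uniformly close to a continuous normal frame. Then there is a smooth unit field $\omega$, orthogonal to the columns of $N$, with $\langle\gamma_*',\omega\rangle>0$. Let $\bar\gamma$ be analytic with $\bar\gamma=\gamma_*$ on $\partial I$, and put
\[
g_\gamma(x,y)=\langle\gamma(y)-\bar\gamma(x),\omega(x)\rangle.
\]
There are $c,C,\delta>0$ such that, if $\bar\gamma$ and $\gamma$ are sufficiently $C^1$-close to $\gamma_*$, then $\partial_yg_\gamma$ and $-\partial_xg_\gamma$ lie in $[c,C]$ for $|x-y|\le\delta$, and $|g_\gamma(x,x)|<c\delta$. Also $g_\gamma(x,x)=0$ on $\partial I$. Hence $g_\gamma(x,\cdot)$ has exactly one zero $\theta_\gamma(x)$ within distance $\delta$ of $x$. The formula $\theta_\gamma'=-\partial_xg_\gamma/\partial_yg_\gamma$ shows that $\theta_\gamma$ is a reparametrization which depends continuously on $\gamma$ in $C^1$. The field $\gamma\circ\theta_\gamma-\bar\gamma$ is orthogonal to $\omega$, and this defines $u_\gamma$. The basis property follows from $\partial_yg_\gamma>0$, and the Lipschitz bound from $c|\theta_{\gamma_1}-\theta_{\gamma_2}|\le|\gamma_1-\gamma_2|\circ\theta_{\gamma_2}$.
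\end{proof}

If a family $\gamma\in C^0([0,T];C^1)\cap H^1(0,T;L^2)$ takes values in $\U$, the corresponding $\theta$ and $u$ thus have the same regularity. Difference quotients give $N\partial_tu=(\partial_t\gamma)\circ\theta+(\gamma'\circ\theta)\partial_t\theta$. So $\gamma$ and $\Gamma(u)$ have the same normal velocity.

Fix such a \emph{chart at $\gamma_*$} and let $u_*=u_{\gamma_*}$. Choose $r>0$ so small that $\bar\gamma'+N'y_0+Ny_1$ and the columns of $N$ form a basis on the compact set
\[
\J=\{(x,y_0,y_1)\mid|y_0-u_*(x)|+|y_1-u_*'(x)|\le r\}.
\]
Shrink $\U$ so that $\|u_\gamma-u_*\|_{C^1}\le r/2$ for $\gamma\in\U$. Let $\V$ be the space $H^2$, $H^2\cap H^1_0$ or $H^2_0$ of $\R^{n-1}$-valued maps in the closed, pinned or clamped case, respectively. If $\|u-u_*\|_{C^1}\le r$, then $\Gamma(u)$ satisfies the boundary conditions exactly if $u\in u_*+\V$. Set $F=\F\circ\Gamma$, $L=\Ll\circ\Gamma$ and
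\[
\K=\{u\in u_*+\V\mid\|u-u_*\|_{C^1}\le r,\ \Gamma(u)\in\A\},\qquad\K_E=\K\cap\{F\le E\}.
\]
We write $\K^\circ$ and $\K_E^\circ$ if $\|u-u_*\|_{C^1}<r$ is required. Constants $c,C>0$ may depend on the chart and on $E$.

For $\gamma=\Gamma(u)$, let $b(u)=N^t\xi(\gamma)$, and define the symmetric matrix $G(u)$ by $G(u)w\cdot w=|\gamma'||(Nw)^\bot|^2$. Since $|\curv|^2\dd s=|\gamma'|^{-3}|(\gamma'')^\bot|^2\dd x$, we have
\begin{equation}\label{eq:F}
F(u)=\int_I\big(Au''\cdot u''+A_1\cdot u''+A_0\big)\dd x,\qquad A=|\gamma'|^{-4}G.
\end{equation}
Here $G,A,A_1,A_0$ are functions of $(x,u,u')$ that are analytic near $\J$, and $G,A$ are uniformly positive definite. Thus $F$ is coercive and weakly lower semicontinuous on $\K\subseteq H^2$. In particular, $\K_E$ is bounded in $H^2$ and compact in $C^1$.

For $u\in\K^\circ$, let $\partial F(u)$ be the set of all $f\in L^2(I,\R^{n-1})$ for which there are $\lambda$ and a contact measure $\mu$ of $\Gamma(u)$ with
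\begin{equation}\label{eq:sub}
F'(u)w+\lambda L'(u)w=(f,w)+\int_Ib(u)\cdot w\dd\mu\quad\text{for all }w\in\V.
\end{equation}

\subsection{Estimates for the multipliers and regularity}

\begin{lemma}\label{lem:mult}
For all $u\in\K_E$, all $\lambda$ and all contact measures $\mu$ of $\Gamma(u)$,
\[
|\lambda|+\mu(I)\le C\|\lambda L'(u)-b(u)\mu\|_{\V^*}.
\]
In particular, \eqref{eq:sub} implies $|\lambda|+\mu(I)\le C(1+\|f\|)$.
\end{lemma}

\begin{proof}
Otherwise there are $u_k,\lambda_k,\mu_k$ with $|\lambda_k|+\mu_k(I)=1$ and $\lambda_kL'(u_k)-b(u_k)\mu_k\to0$. Along a subsequence, $u_k\to u\in\K_E$ in $C^1$, $\lambda_k\to\lambda$, and $\mu_k$ converges weakly to a contact measure $\mu$ of $\gamma=\Gamma(u)$. Then $|\lambda|+\mu(I)=1$ and $\lambda L'(u)=b(u)\mu$. This says that the vector measure $\lambda\curv\dd s+\xi(\gamma)\mu$, which has no mass on $\partial I$, is orthogonal to the columns of $N$. By \eqref{eq:tangent} it is also orthogonal to $\gamma'$, so it vanishes. If $\lambda=0$, then $\mu=0$, which is impossible. If $\lambda\neq0$, we are in case (L) and contradict Hypothesis~\ref{hyp}. The last assertion follows since $F'$ is bounded in $\V^*$ on $\K_E$.
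\end{proof}

\begin{lemma}\label{lem:rule}
Let $J$ be a $C^1$-functional near $u\in\K^\circ$ in $u_*+\V$, and let $u$ be an $H^2$-local minimizer of $J$ on $\K$. Then $J'(u)+\lambda L'(u)=b(u)\mu$ in $\V^*$ for some $\lambda$ and some contact measure $\mu$.
\end{lemma}

\begin{proof}
Let $Z=Z(\Gamma(u))$. Put $\V_0=\V$ in case (P) and $\V_0=\ker L'(u)$ in case (L), where $L'(u)\ne0$ by Lemma~\ref{lem:mult}. Each $w\in\V_0$ is tangent to a path $u+\varepsilon w+o(\varepsilon)$ in $u_*+\V$, with constant length in case (L). If $b(u)\cdot w>0$ on $Z$, this path lies in $\K$ for small $\varepsilon>0$, so that $J'(u)w\ge0$. Hence the subspace $\{(J'(u)w,b(u)\cdot w|_Z)\mid w\in\V_0\}$ of $\R\times C^0(Z)$ misses the open convex cone $(-\infty,0)\times\{g>0\}$. By the Hahn--Banach theorem, there are $a\ge0$ and a contact measure $\mu$, not both zero, with $aJ'(u)=b(u)\mu$ on $\V_0$. Thus $aJ'(u)+\lambda L'(u)=b(u)\mu$ on $\V$ for some $\lambda$, and Lemma~\ref{lem:mult} excludes $a=0$.
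\end{proof}

\begin{lemma}\label{lem:reg}
If $u\in\K_E^\circ$ and $f\in\partial F(u)$ with $\|f\|\le R$, then $\|u\|_{W^{3,\infty}}+\|u'''\|_{BV}\le C(R)$. Moreover, for $u\in\K^\circ$ and $v\in L^2$, equation \eqref{eq:weak} for $\gamma=\Gamma(u)$ and $V=(Nv)^\bot$ is equivalent to \eqref{eq:sub} with $f=-G(u)v$.
\end{lemma}

\begin{proof}
Let $\Phi_0,\Phi_1,\Phi_2$ be the partial derivatives of the integrand of $F+\lambda L$ with respect to $u,u',u''$, evaluated along $u$. Then $\Phi_0,\Phi_1\in L^1$ and $\Phi_2=2Au''+A_1$, and \eqref{eq:sub} gives
\begin{equation}\label{eq:EL}
\Phi_2''-\Phi_1'+\Phi_0=f+b(u)\mu
\end{equation}
in the sense of distributions. So $\Phi_2'-\Phi_1\in BV$. This yields $\Phi_2\in W^{1,1}$ and then $u''\in W^{1,1}$. Consequently $\Phi_1\in W^{1,1}$, $\Phi_2'\in BV$ and $u'''\in BV$. By Lemma~\ref{lem:mult}, each step comes with a bound depending only on $R$.

Testing \eqref{eq:weak} with $\varphi=Nw$ gives \eqref{eq:sub}. Conversely, \eqref{eq:sub} implies $\gamma\in W^{3,\infty}$. Every test field then splits as $\varphi=Nw+a\gamma'$ with $w\in\V$, $a\in H^2$ and $a=0$ on $\partial I$. For the field $a\gamma'$, all terms in \eqref{eq:weak} vanish by \eqref{eq:tangent} and by the invariance of $\E$ and $\Ll$ under reparametrization.
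\end{proof}

\subsection{Semiconvexity and limits on time intervals}

\begin{lemma}\label{lem:semi}
Let $u\in\K^\circ_E$, $f\in\partial F(u)$, $v\in\K_E$ and $w=v-u$. Then
\begin{align}
F(v)&\ge F(u)+(f,w)+c\|w\|_{H^2}^2-C(1+\|f\|)\|w\|_{H^1}^2,\label{eq:S1}\\
F(v)&\ge F(u)+(f,w)+c\|w\|_{H^2}^2-C(1+\|f\|^2)\|w\|^2.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
The segment from $u$ to $v$ is bounded in $H^2$, and its $1$-jets lie in $\J$. On this segment, \eqref{eq:F} gives $F''[w,w]\ge c\|w''\|^2-C\|w''\|\|w\|_{C^1}-C\|w\|_{C^1}^2$. By \eqref{eq:interp} and Young's inequality,
\begin{equation}\label{eq:S0}
F(v)\ge F(u)+F'(u)w+c\|w\|^2_{H^2}-C\|w\|^2.
\end{equation}
On the support of $\mu$ we have $0\le d(\Gamma(v))\le b(u)\cdot w+C|w|^2$. In case (L), $L(v)=L(u)$ implies $|L'(u)w|\le C\|w\|_{H^1}^2$. Hence \eqref{eq:sub} yields $F'(u)w\ge(f,w)-C(|\lambda|+\mu(I))\|w\|^2_{H^1}$. Now Lemma~\ref{lem:mult} gives \eqref{eq:S1}, and \eqref{eq:S2} follows with \eqref{eq:interp}.
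\end{proof}

\begin{lemma}\label{lem:slab}
Let $u_k,u\colon(0,T)\to\K_E^\circ$ be measurable with $u_k\to u$ in $C^1$, uniformly in $t$. Let $f_k\rightharpoonup f$ in $L^2(0,T;L^2)$ and $f_k(t)\in\partial F(u_k(t))$ for a.e.\ $t$. Then $f(t)\in\partial F(u(t))$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
We may assume that $1+\|f_k\|\rightharpoonup a$ in $L^2(0,T)$. Fix $v\in\K_{E+1}$ and integrate \eqref{eq:S1} for $u_k(t)$ and $v$ over an arbitrary measurable set of times. Lower semicontinuity of $F$ and Fatou's lemma give
\[
F(v)\ge F(u(t))+(f(t),v-u(t))-Ca(t)\|v-u(t)\|_{H^1}^2\quad\text{for a.e.\ }t.
\]
As $\K_{E+1}$ is separable in $H^2$, the null set can be chosen independently of $v$. For all other $t$, the point $u(t)$ locally minimizes $v\mapsto F(v)-(f(t),v)+Ca(t)\|v-u(t)\|^2_{H^1}$ on $\K$, and Lemma~\ref{lem:rule} applies.
\end{proof}

\section{Short-time existence, uniqueness and smoothing}\label{sec:local}

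We call $u\in H^1(0,T;L^2)$ a \emph{solution in the chart} if it takes values in $\K_E^\circ$ for some $E$ and
\[
f_u(t):=-G(u(t))\partial_tu(t)\in\partial F(u(t))\quad\text{for a.e.\ }t.
\]
By Lemma~\ref{lem:reg}, $\Gamma(u)$ is then a confined elastic flow. Conversely, each confined elastic flow with values in $\U$ yields a solution in the chart on compact time intervals.

\subsection{Existence and the energy identity}

\begin{proposition}\label{prop:ex}
There is $T>0$, depending only on the chart and on $E$, such that every $u_0\in\K_E$ with $\|u_0-u_*\|_{C^1}\le r/2$ is the initial value of a solution in the chart on $[0,T]$.
\end{proposition}

\begin{proof}
We use minimizing movements. For $h>0$, let $u_{k+1}$ minimize
\[
v\mapsto F(v)+\frac1{2h}\big(G(u_k)(v-u_k),v-u_k\big)
\]
on the weakly sequentially closed set $\K$. Comparison with $u_k$ gives $F(u_k)\le E$ for all $k$ and $\sum_kh^{-1}\|u_{k+1}-u_k\|^2\le C$. By \eqref{eq:interp}, $\|u_k-u_l\|_{C^1}\le C(|k-l|h)^{1/8}$. So there is $T>0$ with $\|u_k-u_*\|_{C^1}\le\frac34r$ for $kh\le2T$. For these $k\ge1$, Lemma~\ref{lem:rule} yields
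\[
-G(u_{k-1})\frac{u_k-u_{k-1}}h\in\partial F(u_k).
\]
By the Arzel\`a--Ascoli theorem, along a sequence $h\to0$ the piecewise affine and the piecewise constant interpolants converge in $C^1$, uniformly on $[0,T]$, to the same map $u$ with values in $\K_E^\circ$. The time derivatives of the affine interpolants converge weakly in $L^2(0,T;L^2)$. By Lemma~\ref{lem:slab}, $u$ is a solution.
\end{proof}

\begin{proposition}\label{prop:en}
Every confined elastic flow satisfies \eqref{eq:energy}.
\end{proposition}

\begin{proof}
The statement is local in time, so consider a solution $u$ in a chart. The functional $F$ is lower semicontinuous on the compact metric space $(\K_E,\|\cdot\|)$. Its global slope $l(u)=\sup_{v\ne u}(F(u)-F(v))^+/\|u-v\|$ is therefore a strong upper gradient \cite[Theorem~1.2.5]{AGS08}, that is,
\[
|F(u(t_2))-F(u(t_1))|\le\int_{t_1}^{t_2}l(u)\|\partial_tu\|\dd t.
\]
By \eqref{eq:S1} and \eqref{eq:interp}, $l(u(t))\le C(1+\|f_u(t)\|)$ for a.e.\ $t$. So $F\circ u$ is absolutely continuous. Inserting $v=u(t+h)$ into \eqref{eq:S2} and letting $h\to0$ from both sides, we obtain $\frac{\dd}{\dd t}F(u)=(f_u,\partial_tu)=-\|V\|^2_{L^2(\dd s)}$ for a.e.\ $t$.
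\end{proof}

\subsection{Uniqueness and smoothing}

\begin{proposition}\label{prop:stab}
Let $u,v\colon[0,T]\to\K_E^\circ$ be solutions in the same chart, where $T\le1$. Then
\begin{equation}\label{eq:stab}
\|u(t_2)-v(t_2)\|\le C\|u(t_1)-v(t_1)\|\quad\text{for }0\le t_1\le t_2\le T.
\end{equation}
Moreover, $\|\partial_tu(t)\|^2\le C/t$ for a.e.\ $t$.
\end{proposition}

\begin{proof}
For fixed $w\in H^2$, consider $Q(z)=(G(z)w,w)$ on the convex hull of $\K_E$. In $Q'(z)\eta$ with $\eta\in\V$, we integrate the term containing $\eta'$ by parts. No boundary terms occur, and
\[
|Q'(z)\eta|\le C\|\eta\|\big((1+\|z''\|)\|w\|_{L^\infty}^2+\|w\|_{L^\infty}\|w'\|\big)\le C\|\eta\|\|w\|^2_{H^1}.
\]
So $Q$ is Lipschitz with respect to $\|\cdot\|$ with constant $C\|w\|_{H^1}^2$. Now let $w=u-v$. It follows that $D=(G(u)w,w)$ is absolutely continuous in time, with
\[
D'\le2(G(u)\partial_tw,w)+C\|\partial_tu\|\|w\|_{H^1}^2.
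\]
We have $G(u)\partial_tw=-(f_u-f_v)-(G(u)-G(v))\partial_tv$, and the last term contributes at most $C\|\partial_tv\|\|w\|^2_{H^1}$. Put $a=1+\|\partial_tu\|^2+\|\partial_tv\|^2$. Adding \eqref{eq:S2} for the pairs $(u,v)$ and $(v,u)$ gives
\[
(f_u-f_v,w)\ge c\|w\|_{H^2}^2-Ca\|w\|^2.
\]
By \eqref{eq:interp} and Young's inequality, $D'\le CaD$. Since $\int_0^Ta\dd t\le C$ by Proposition~\ref{prop:en}, Gronwall's inequality yields \eqref{eq:stab}.

Applying \eqref{eq:stab} to $v=u(\cdot+h)$ and letting $h\to0$ gives $\|\partial_tu(t_2)\|^2\le C\|\partial_tu(t_1)\|^2$ for a.e.\ $t_1<t_2$. It remains to integrate over $t_1\in(0,t_2)$.
\end{proof}

\begin{remark}[Continuous obstacles for graphs]
The literature on graphs also treats non-smooth obstacles such as cones. This section applies to them. Let $\Gamma(u)=(x,u(x))$, let $\psi\in C^0([0,1])$, and consider case (P) with the convex constraint $u\in H^2\cap H^1_0$, $u\ge\psi$. Define $f\in\partial F(u)$ by requiring $F'(u)(v-u)\ge(f,v-u)$ for all admissible $v$. Then Lemma~\ref{lem:semi} is immediate from \eqref{eq:S0}, and Lemma~\ref{lem:rule} is replaced by the first-order condition on a convex set. The proofs of Lemma~\ref{lem:slab} and Propositions~\ref{prop:ex}--\ref{prop:stab} are unchanged. So there is a unique solution, it satisfies \eqref{eq:energy}, and it can be continued as long as its slope stays bounded.
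\end{remark}

\section{The long-time behavior}\label{sec:long}

\subsection{Global existence and subconvergence}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\textbf{Step 1.} Uniqueness holds.

Given two flows, the set of times at which they are reparametrizations of each other is closed, as one sees by parametrizing with constant speed. At such a time $t_0$, a fixed reparametrization makes them equal. In a chart at this curve, \eqref{eq:stab} shows that they agree up to reparametrization on some $[t_0,t_0+\delta]$.

\textbf{Step 2.} The existence time and the smoothing are uniform on
\[
\A_R=\{\gamma\in\A\mid\E(\gamma)\le R,\ \Ll(\gamma)\le R,\ |\gamma|\le R\}.
\]

We have $\Ll(\gamma)\ge|\gamma(1)-\gamma(0)|$. If $\gamma(0)=\gamma(1)$, Poincar\'e's inequality for $\partial_s\gamma$ gives $\Ll(\gamma)\E(\gamma)\ge\pi^2$. So an upper bound on $\E$ always gives a positive lower bound on $\Ll$. The curves of constant speed in $\A_R$ therefore form a $C^1$-compact set, which is covered by finitely many of the neighborhoods $\U$. By Proposition~\ref{prop:ex}, there is $T_R\in(0,1]$ such that a flow on $[0,T_R]$ starts at every curve in $\A_R$. By Proposition~\ref{prop:stab} and Lemmas~\ref{lem:mult} and~\ref{lem:reg}, it satisfies
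\begin{equation}\label{eq:smooth}
\|V\|_{L^2(\dd s)}+|\lambda|+\mu(I)+\|\partial_s\curv\|_{BV}\le C(R,\delta)\quad\text{for a.e.\ }t\in[\delta,T_R]
\end{equation}
if $0<\delta<T_R$. By lower semicontinuity, the $BV$-bound holds for all these $t$.

\textbf{Step 3.} For each $T<\infty$ there is $R$ such that every flow starting at $\gamma_0$ stays in $\A_R$ up to time $T$.

For $\zeta\in C^\infty(\R^n)$, the derivative of $u\mapsto\int_I\zeta(\Gamma(u))\dd s$ in a chart is represented by an $L^2$-function. On the convex hull of $\K_E$, this function is bounded in $L^2$ and depends weakly continuously on $u$. Hence the chain rule applies and gives
\[
\frac{\dd}{\dd t}\int_I\zeta(\gamma)\dd s=\int_I\langle\nabla\zeta(\gamma)-\zeta(\gamma)\curv,V\rangle\dd s.
\]
For the length and the barycenter $c_\gamma=\Ll^{-1}\int_I\gamma\dd s$, we deduce
\begin{equation}\label{eq:apriori}
\Big|\frac{\dd}{\dd t}\Ll\Big|\le\E^{1/2}\|V\|_{L^2(\dd s)},\qquad\Big|\frac{\dd}{\dd t}c_\gamma\Big|\le(\Ll^{-1/2}+\E^{1/2})\|V\|_{L^2(\dd s)}.
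\end{equation}
Step 3 follows from \eqref{eq:energy} and the lower bound on $\Ll$.

Concatenating finitely many flows from Step 2, we thus pass any time $T$. The remaining assertions follow from Proposition~\ref{prop:en} and from \eqref{eq:smooth}, which by Step 1 can be applied from any initial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}\textup{(a)}]
The length is now bounded uniformly in time. By \eqref{eq:apriori}, there is $R$ with $\gamma(t)\in\A_R$ for $t\in[t_j-1,t_j]$ and all large $j$. By \eqref{eq:smooth}, the third derivatives of the constant-speed parametrizations of $\gamma(t_j)$ are bounded in $BV$. So a subsequence converges to some $\gamma_*\in\A$ in $W^{3,q}$ for every $q<\infty$. In particular,
\begin{equation}\label{eq:limit}
\F(\gamma(t))\searrow\F(\gamma_*)\quad\text{as }t\to\infty.
\end{equation}
Take a chart at $\gamma_*$. By Proposition~\ref{prop:ex} and uniqueness, $\gamma(t_j+\cdot)$ is represented for large $j$ by a solution $u_j$ on a fixed interval $[0,T]$, and $u_j(0)\to u_*$ in $C^1$. By \eqref{eq:energy}, $\partial_tu_j\to0$ in $L^2(0,T;L^2)$. Hence $f_{u_j}\to0$ and, by \eqref{eq:interp}, $u_j\to u_*$ in $C^1$ uniformly on $[0,T]$. Lemma~\ref{lem:slab} gives $0\in\partial F(u_*)$, so $\gamma_*$ is critical by Lemma~\ref{lem:reg}.
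\end{proof}

\subsection{The contact set for analytic obstacles}

A \emph{gap} of a continuous function $\rho\ge0$ is an interval $(x_-,x_+)$ on which $\rho>0$ and whose endpoints are zeros of $\rho$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gaps}
Let $X$ be an analytic vector field and $h$ an analytic function near a compact set $S\subseteq\R^l$, and let $K\ge1$. There is $Q\in\N$ with the following property. Let $J$ be an open interval, $z\colon J\to S$ Lipschitz, $\rho\in W^{3,\infty}(J)$ nonnegative and $\nu\ge0$ a measure supported in $\{\rho=0\}$. Suppose that
\begin{equation}\label{eq:model}
\rho''''=h(z)+g+\nu,\qquad|g|+|z'-X(z)|\le K|\rho'''|\quad\text{a.e.}
\end{equation}
for some function $g$. If $|J|\le1/Q$, then $\rho$ has fewer than $Q$ gaps.
\end{lemma}

In this and the next subsection, $M$ is analytic, so that $d$ is analytic near $M$. We fix a chart at a critical curve $\gamma_*$ and set $E=F(u_*)+1$. Let $(e_i)$ be the trigonometric orthonormal basis of $L^2(I,\R^{n-1})$. For $k\in\N$ and $a\in\R^k$, put $\Pi w=((w,e_i))_{i=1}^k$ and $f_a=\sum_ia_ie_i$. Define
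\[
\mathcal S=\{(u,a)\in\K_E^\circ\times\R^k\mid|a|\le1,\ f_a\in\partial F(u)\},
\]
and note that $(u_*,0)\in\mathcal S$. By Lemmas~\ref{lem:mult} and~\ref{lem:reg}, the quantities $|\lambda|$, $\mu(I)$ and $\|u\|_{W^{3,\infty}}$ are uniformly bounded on $\mathcal S$.

\begin{proposition}\label{prop:contact}
The number of components of $Z(\Gamma(u))$ is bounded uniformly for $(u,a)\in\mathcal S$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:EL} can be written as
\begin{equation}\label{eq:ode}
u''''=\Psi(x,u,u',u'',u''',\lambda,a)+Y\mu,\qquad Y=(2A)^{-1}b.
\end{equation}
Here $\Psi$ is polynomial in $u'',u''',\lambda,a$, with coefficients that are analytic near $\J$. Let $\J_0\subseteq\J$ be the compact set of $1$-jets with $d(\gamma)=0$ and $\langle\xi(\gamma),\gamma'\rangle=0$, where $\gamma=\Gamma(u)$. It contains the $1$-jets at contact points. By the basis property, $b\ne0$ on $\J_0$. Hence $Y$ and $\beta=b\cdot Y$ are analytic, and $\beta>0$, near some compact neighborhood of $\J_0$. By the uniform bounds there is $\delta>0$ such that, within distance $\delta$ of a contact point, we do not meet $\partial I$ and $(x,u,u')$ stays in this neighborhood. There, $\rho=d\circ\gamma$ satisfies
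\begin{equation}\label{eq:rho}
\rho''''=H(x,u,u',u'',u''',\lambda,a)+\beta\mu,
\end{equation}
where $H$ has the same structure as $\Psi$.

Set $\hat u=u'''-\rho'''Y/\beta$. By \eqref{eq:ode} and \eqref{eq:rho}, the measure $\mu$ cancels in $\hat u'$. So $z=(x,u,u',u'',\hat u,\lambda,a)$ is Lipschitz, with values in a fixed compact set. Substituting $u'''=\hat u+\rho'''Y/\beta$, we see that $z'$ and $H$ are polynomials in $\rho'''$ whose coefficients are analytic functions of $z$. Let $X(z)$ and $h(z)$ be their constant terms. As $\rho'''$ is uniformly bounded, \eqref{eq:model} holds with $\nu=\beta\mu$ and a uniform $K$.

Take $Q$ from Lemma~\ref{lem:gaps} and assume $\delta\le1/Q$. Choose a maximal $\delta/8$-separated subset of the contact set. Each gap of length at most $\delta/8$ is compactly contained in the open interval of length $\delta$ centered at one of its points. So there are at most $(8/\delta+1)Q$ such gaps, and there are at most $8/\delta$ longer ones.
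\end{proof}

Recall that the globally subanalytic sets, called \emph{definable} below, are closed under Boolean operations, products and projections \cite{DM96}. Thus any set described by finitely many definable conditions and quantifiers over real variables is definable. Compact semianalytic sets are definable, and so is the restriction of an analytic map to a compact definable subset of its domain.

\begin{proposition}\label{prop:def}
For $(u,a)\in\mathcal S$, the function $u$ is piecewise analytic. The set
\[
\Sigma=\{(\Pi u,a,F(u))\mid(u,a)\in\mathcal S\}\subseteq\R^{2k+1}
\]
is definable.
\end{proposition}

\begin{proof}
Let $(u,a)\in\mathcal S$. By Proposition~\ref{prop:contact}, there are nodes $0=x_0\le\dots\le x_m=1$, with $m$ independent of $(u,a)$, such that each $(x_{i-1},x_i)$ is disjoint from the contact set or contained in it. In the second case, \eqref{eq:rho} gives $\mu=-H\beta^{-1}\dd x$ there. Hence the following hold.
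\begin{enumerate}[(i)]
\item On each $(x_{i-1},x_i)$, either $u''''=\Psi$, or else $u''''=\Psi-HY/\beta$, $(x,u,u')\in\J_0$ and $H\le0$.
\item At each interior node, including $x_0=x_m$ if $I=\S^1$, the functions $u,u',u''$ are continuous. Either $u'''$ is continuous too, or $(x,u,u')\in\J_0$ and $u'''$ jumps by a positive multiple of $Y$.
\item The boundary conditions $u\in u_*+\V$ hold and, in the pinned case, $\Phi_2=0$ on $\partial I$.
\item We have $\Gamma(u)(I)\subseteq\bar\Omega$, $\|u-u_*\|_{C^1}<r$, $F(u)\le E$, $|a|\le1$ and, in case (L), $L(u)=L_0$.
\end{enumerate}
Conversely, if (i)--(iv) hold for some $\lambda$, then \eqref{eq:ode} holds with a contact measure, and integration by parts gives $(u,a)\in\mathcal S$.

The data $(x,u,u',u'',u''',\lambda,a)$ for the two equations in (i) range in the product of $\J$, respectively $\J_0$, with a fixed closed ball. For such data the solutions exist on intervals of a uniform length $\eta>0$, and they are jointly analytic in the data and the independent variable. So are the corresponding partial integrals for $\Pi u$, $L(u)$ and $F(u)$. After increasing $m$ by a fixed amount, we may assume $x_i-x_{i-1}\le\eta/2$. Then $u$ is analytic on each $[x_{i-1},x_i]$.

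In particular, $u_*$ is definable, and therefore so are $\J$ and $\J_0$. The intersection of $\bar\Omega$ with a closed ball is compact and semianalytic. Now $u$ is determined by finitely many real parameters: $\lambda$, $a$, the nodes, the type of each piece and the initial values on each piece. Conditions (i)--(iv) are definable conditions on these parameters, and $\Pi u$ and $F(u)$ are definable functions of them. Hence $\Sigma$ is definable.
\end{proof}

\subsection{A \L ojasiewicz--Simon inequality and full convergence}

We use the following case of \cite[Theorem~3.1]{BDL07}. If $m$ is a subanalytic $C^1$-function near $p_*\in\R^k$ with $\nabla m(p_*)=0$, then there are $\alpha\in(0,\frac12)$ and $C$ such that
\begin{equation}\label{eq:loj}
|m(p)-m(p_*)|^{1-\alpha}\le C|\nabla m(p)|\quad\text{for $p$ near $p_*$}.
\end{equation}

\begin{theorem}\label{thm:LS}
Let $M$ be analytic and $\gamma_*$ critical. There are $\varepsilon,C>0$ and $\alpha\in(0,\frac12)$ such that
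\[
|F(u)-F(u_*)|^{1-\alpha}\le C\|f\|
\]
for all $u\in\K_E^\circ$ with $\|u-u_*\|<\varepsilon$ and all $f\in\partial F(u)$.
\end{theorem}

\begin{proof}
Since $H^2\hookrightarrow L^2$ is compact, $\|w\|^2\le|\Pi w|^2+\varepsilon_k\|w\|^2_{H^2}$ with $\varepsilon_k\to0$ as $k\to\infty$. By \eqref{eq:S2}, we can thus fix $k$ and $\Lambda>0$ such that
\begin{equation}\label{eq:S3}
F(v)+\Lambda|\Pi(v-u)|^2\ge F(u)+(f,v-u)+c\|v-u\|^2_{H^2}
\end{equation}
whenever $u\in\K^\circ_E$, $v\in\K_E$, $f\in\partial F(u)$ and $\|f\|\le1$. For $p$ in a small ball $U$ around $p_*=\Pi u_*$, define
\[
m(p)=\min_{v\in\K}\big(F(v)+\Lambda|\Pi v-p|^2\big).
\]

\textbf{Step 1.} The minimizer $v_p$ is unique, and $m$ is definable.

We have $m(p)\le F(u_*)+\Lambda|p-p_*|^2\le E$, so any minimizer $v$ lies in $\K_E$. By \eqref{eq:S3} with $u=u_*$ and $f=0$,
\[
c\|v-u_*\|_{H^2}^2\le\Lambda\big(|p-p_*|^2-|\Pi v-p|^2+|\Pi v-p_*|^2\big)=2\Lambda(p-p_*)\cdot\Pi(v-u_*).
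\]
Hence $\|v-u_*\|_{H^2}\le C|p-p_*|$. If $U$ is small, Lemma~\ref{lem:rule} therefore gives $(v,2\Lambda(p-\Pi v))\in\mathcal S$. Conversely, let $(u,a)\in\mathcal S$ with $p=\Pi u+a/(2\Lambda)\in U$. Then \eqref{eq:S3} with $f=f_a$ reads
\[
F(v)+\Lambda|\Pi v-p|^2\ge F(u)+\Lambda|\Pi u-p|^2+c\|v-u\|_{H^2}^2\quad\text{for all }v\in\K_E,
\]
so $u$ is the only minimizer for $p$. Consequently, the graph of $m$ is
\[
\Big\{\Big(y+\frac a{2\Lambda},\,e+\frac{|a|^2}{4\Lambda}\Big)\ \Big|\ (y,a,e)\in\Sigma\Big\}\cap(U\times\R),
\]
which is definable by Proposition~\ref{prop:def}.

\textbf{Step 2.} The function $m$ satisfies \eqref{eq:loj}.

By compactness of $\K_E$, lower semicontinuity and uniqueness, $p\mapsto\Pi v_p$ is continuous. Using $v_p$ and $v_{p'}$ as competitors for each other, we find
\[
|\Pi v_{p'}-p'|^2-|\Pi v_{p'}-p|^2\le\frac{m(p')-m(p)}\Lambda\le|\Pi v_p-p'|^2-|\Pi v_p-p|^2.
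\]
Thus $m$ is $C^1$ with $\nabla m(p)=2\Lambda(p-\Pi v_p)$. As $v_{p_*}=u_*$, we have $m(p_*)=F(u_*)$ and $\nabla m(p_*)=0$.

\textbf{Step 3.} We transfer the inequality to $F$.

Since $0\le F\le E$ on $\K_E$, we may assume $\|f\|\le1$. Let $p=\Pi u$, so that $|p-p_*|<\varepsilon$. By the definition of $m$ and \eqref{eq:S3},
\[
F(u)\ge m(p)\ge F(u)+(f,v_p-u)+c\|v_p-u\|^2_{H^2}.
\]
This gives $\|v_p-u\|_{H^2}\le C\|f\|$, and then $|F(u)-m(p)|\le C\|f\|^2$ and $|\nabla m(p)|\le C\|f\|$. By \eqref{eq:loj},
\[
|F(u)-F(u_*)|\le C\|f\|^2+C\|f\|^{1/(1-\alpha)}\le C\|f\|^{1/(1-\alpha)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}\textup{(b)}]
We follow Simon's argument \cite{Sim83}. Suppose first that $\gamma(t_j)$ stays bounded for some $t_j\to\infty$. Let $\gamma_*$ be the critical curve obtained in part (a) along a subsequence, and take a chart at $\gamma_*$. By \eqref{eq:interp}, we can decrease $\varepsilon$ in Theorem~\ref{thm:LS} so that $u\in\K_E$ and $\|u-u_*\|\le\varepsilon$ imply $\|u-u_*\|_{C^1}\le r/2$. For large $j$, Proposition~\ref{prop:ex} and uniqueness then show that, from time $t_j$ on, $\gamma$ is represented by a solution $u$ in the chart as long as $\|u-u_*\|<\varepsilon$.

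By \eqref{eq:limit}, $D(t)=F(u(t))-F(u_*)\ge0$. If $D$ vanishes at some time, $u$ is constant afterwards. While $D>0$, Proposition~\ref{prop:en} and Theorem~\ref{thm:LS} give
\[
-(D^\alpha)'\ge cD^{\alpha-1}\|\partial_tu\|\|f_u\|\ge c\|\partial_tu\|.
\]
Hence $\|u(t)-u_*\|\le\|u(t_j)-u_*\|+CD(t_j)^\alpha$, which is less than $\varepsilon/2$ for large $j$. So $u$ is defined for all $t\ge t_j$ and has an $L^2$-limit $u_\infty$, with $\|u(t)-u_\infty\|\le CD(t)^\alpha$. Also $D'\le-cD^{2-2\alpha}$, so that $D(t)\le Ct^{-1/(1-2\alpha)}$. By Proposition~\ref{prop:stab} and Lemma~\ref{lem:reg}, $\|u(t)\|_{W^{3,\infty}}+\|u'''(t)\|_{BV}$ is bounded for $t\ge t_j+1$. Compactness gives convergence of $\tilde\gamma=\Gamma(u)$ in $W^{3,q}$, and interpolation gives the rate in $C^2$. The limit is critical by the proof of part (a). Its structure follows from Propositions~\ref{prop:contact} and~\ref{prop:def} with $a=0$.

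It remains to exclude that no such sequence $t_j$ exists. In that case $I=\S^1$ and $M$ is compact. As the length is bounded, $\gamma(t)$ does not meet $M$ for large $t$. From then on, $\gamma$ is a confined elastic flow for $\Omega=\R^n$, where Hypothesis~\ref{hyp} is trivial and translates of flows are flows. The proof of part (a) applies to the translates $\gamma(t_j+\cdot)-\gamma(t_j,0)$, and the argument above shows that one of them converges. So $\gamma$ stays bounded, a contradiction.
\end{proof}

\subsection{Discussion of the hypotheses}\label{sec:disc}

\begin{proposition}
Let $\Omega$ be convex. Hypothesis~\ref{hyp} holds if $I=[0,1]$ and $L_0$ exceeds the distance between the endpoints. It also holds if $I=\S^1$ and $L_0$ is not the length of a closed, possibly multiply covered, geodesic of $M$.
\end{proposition}

\begin{proof}
A curve violating the hypothesis is straight outside its contact set. By convexity, a line through a point of $\Omega$ is nowhere tangent to $M$. So by \eqref{eq:tangent}, the contact set is empty or all of $I$. In the first case, the curve is a segment. In the second case, it is closed, lies in $M$ and has $\curv$ parallel to $\xi$, so it is a closed geodesic.
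\end{proof}

For closed curves in a ball of radius $R$, this only excludes $L_0\in2\pi R\N$.

\begin{remark}[Analyticity cannot be dropped]\label{rem:sharp}
There is $\chi\in C_c^\infty(\R^2)$ such that $\dot y=-\nabla\chi(y)$ has a bounded solution which does not converge as $t\to\infty$, see \cite[Chapter~1, Section~1]{PM82}. Let $R(y)=2+\max|\chi|+\chi(y)$ and $\Omega=\{(w,y)\in\R^2\times\R^2\mid|w|>R(y)\}$, and consider case (P) with $\sigma=1$. Without the obstacle, a circle of radius $R$ shrinks with speed $a=R^{-1}-R^{-3}>0$. Therefore the circles
\[
\gamma(t,x)=\big(R(y(t))(\cos2\pi x,\sin2\pi x),\,y(t)\big),\qquad\dot y=-\frac{a\nabla\chi(y)}{1+|\nabla\chi(y)|^2},
\]
form a confined elastic flow, with $\mu=a(1+|\nabla\chi|^2)^{-1/2}\dd s$. Up to a bi-Lipschitz change of time, $y$ is a negative gradient trajectory of $\chi$. So for a suitable initial value, $\gamma$ is bounded and does not converge. Changing $\Omega$ outside a large ball makes $\Omega$ bounded and does not affect $\gamma$.
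\end{remark}

\appendix
\section{Counting the gaps: Proof of Lemma~\ref{lem:gaps}}\label{app}

\textbf{Step 1.} Reduction to finitely many derivatives of $h$.

We use an ascending chain of ideals, a familiar device for counting zeros along trajectories, cf.\ \cite{NY99}. Let $h_k=(X\cdot\nabla)^kh$. Rings of analytic germs are Noetherian. So near each point of $S$, some $h_k$ is a combination of $h_0,\dots,h_{k-1}$ with analytic coefficients. Applying $X\cdot\nabla$ shows that all later $h_{k'}$ are such combinations on the same neighborhood. By compactness, there is $D\ge1$ with $|h_D|\le C\max_{k<D}|h_k|$ on $S$. For any solution of \eqref{eq:model}, the Lipschitz functions $\phi_k=h_k\circ z$ thus satisfy
\begin{equation}\label{eq:chain}
|\phi_k'-\phi_{k+1}|\le C|\rho'''|\quad\text{for }k<D,\qquad|\phi_D|\le C\max_{k<D}|\phi_k|.
\end{equation}

\textbf{Step 2.} An estimate on blocks.

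A \emph{block of order $q\ge1$} is a compact interval $B\subseteq J$ that contains at least $q$ gaps, begins at the left endpoint of a gap and ends at the right endpoint of a gap. We claim that $|B|\le1/(2K)$ implies
\begin{equation}\label{eq:block}
\|\rho^{(k)}\|_{L^\infty(B)}\le2|B|^{4-k}\|\phi_0\|_{L^\infty(B)}\quad\text{for }0\le k\le3.
\end{equation}
Indeed, $\rho=\rho'=0$ at both ends of a gap, and $\rho'''$ is Lipschitz inside it. By Rolle's theorem, each of $\rho',\rho'',\rho'''$ has a zero in the gap. Therefore $\sup|\rho'''|\le|B|(\sup|\phi_0|+K\sup|\rho'''|)$, with suprema over the gap. This gives the estimate for $k=3$ on every gap in $B$, and the cases $k<3$ follow by integration. On the rest of $B$ we have $\rho=0$, so the derivatives vanish a.e.\ there.

\textbf{Step 3.} Many gaps force $\phi_0$ to vanish to high order.

Put
\[
S_j(B)=\max_{j\le k<D}|B|^k\|\phi_k\|_{L^\infty(B)}\quad\text{for }j<D,\qquad S_D(B)=0.
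\]
By \eqref{eq:block}, $S_0(B)>0$ for every block with $|B|\le1/(2K)$. So the lemma, with $Q=q_D$, is the case $j=D$ of the following claim.

\textbf{Claim.} \emph{For $0\le j\le D$ there is an integer $q_j\ge2K$ such that, for every solution of \eqref{eq:model}, each block $B$ of order $q_j$ with $|B|\le1/q_j$ satisfies $S_0(B)\le q_jS_j(B)$.}

This is trivial for $j=0$. Suppose that it holds for some $j<D$ and fails for $j+1$. For each $i\ge3$, there are then a solution and a block $B$ of order $iq_j$ with
\[
\ell=|B|\le\frac1{iq_j},\qquad S_{j+1}(B)\le\frac{S_0(B)}i.
\]
We mostly suppress the index $i$. The block $B$ contains $i$ blocks of order $q_j$ with disjoint interiors. One of them, $B'$, has length at most $\ell/i$. Choose a point in a gap of $B'$. Parametrize $B$ by $x=\bar x\pm\ell s$ with $s\in[0,1]$, where the sign is chosen so that this point corresponds to some $s_i\le\frac12$. As functions of $s$, define
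\[
\hat\phi_k=\frac{(\pm\ell)^k\phi_k}{S_0(B)},\qquad\hat\rho=\frac{\rho}{\ell^4S_0(B)}.
\]
Then $\max_{k<D}\|\hat\phi_k\|_{L^\infty}=1$. By \eqref{eq:block}, $|\rho'''|\le2\ell S_0(B)$ on $B$. So \eqref{eq:model}, \eqref{eq:chain} and the choice of $B$ give
\[
\hat\phi_k'=\hat\phi_{k+1}+o(1)\ \ (k<D),\qquad\hat\phi_k=o(1)\ \ (j<k\le D),\qquad\hat\rho''''=\hat\phi_0+o(1)+\hat\nu.
\]
Here $o(1)$ tends to zero in $L^\infty(0,1)$ as $i\to\infty$, and $\hat\nu\ge0$ is supported in $\{\hat\rho=0\}$. Along a subsequence, $s_i\to s_*\le\frac12$ and $\hat\phi_k\to P^{(k)}$ uniformly for $k<D$, where $P\ne0$ is a polynomial of degree at most $j$.

The induction hypothesis gives $S_0(B')\le q_jS_j(B')\le q_j(|B'|/\ell)^jS_0(B)$. For $k<j$, it follows that $|\hat\phi_k(s_i)|\le q_j(|B'|/\ell)^{j-k}\to0$. Hence
\[
P(s)=c_*(s-s_*)^j\quad\text{with }c_*\ne0.
\]
We exclude both signs of $c_*$. By \eqref{eq:block} on $B'$, we have $|\hat\rho^{(k)}(s_i)|\le2i^{k-4}\to0$ for $k\le3$. Taylor's formula and $\hat\nu\ge0$ yield
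\[
0=\hat\rho(1)\ge\frac16\int_{s_i}^1(1-s)^3P(s)\dd s+o(1),
\]
so that $c_*<0$.

Now let $(b_i,1)$ be the gap ending at $s=1$. It does not contain $s_i$, because the gap containing $s_i\le\frac12$ has length at most $1/i$. So $b_i\ge s_i$. Put $\chi(s)=(s-b_i)^2(1-s)^2$. Both $\chi$ and $\hat\rho$ vanish together with their first derivatives at $b_i$ and at $1$, and $\hat\nu=0$ in between. Integrating by parts four times, we obtain
\[
0<24\int_{b_i}^1\hat\rho\dd s=\int_{b_i}^1\hat\rho''''\chi\dd s=\int_{b_i}^1\big(c_*(s-s_i)^j+o(1)\big)\chi\dd s.
\]
The weight $\chi$ is symmetric about $(1+b_i)/2\ge s_i+\frac14$. By Jensen's inequality and $c_*<0$, the right-hand side is at most $(c_*4^{-j}+o(1))\int_{b_i}^1\chi\dd s$, which is negative for large $i$. This contradiction proves the claim and the lemma.\qed

\end{document}
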